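# A short proof that division rings of poly-orderable groups contain free symmetric group algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferreira, Gonçalves and Sánchez determined when the Hughes-free division ring of a transfinitely poly-orderable group contains a free group algebra on two symmetric elements. We give a short, elementary proof of their theorem over every field. There is no division into cases, and the generators are always $1+(x+x^{-1})^{-1}$ and $1+(y+y^{-1})^{-1}$ for suitable group elements $x,y$.

## 1. Introduction

Let $k$ be any field. An *ordered group* has a total order invariant under left and right multiplication. For an ordinal $\delta$, a group $G$ is *$\delta$-poly-orderable* if it has a chain of subgroups $(G_\gamma)_{\gamma\le\delta}$ from $G_0=1$ to $G_\delta=G$, with unions at limit ordinals, such that $G_\gamma\trianglelefteq G_{\gamma+1}$ and each $G_{\gamma+1}/G_\gamma$ is orderable.

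Let $D\supseteq k[G]$ be a division ring. For $N\le G$, write $D(N)$ for the division subring generated by $k[N]$. We call $D$ a *Hughes-free division ring of fractions* if $D=D(G)$ and the following holds.

> **(HF)** If $H\le G$ is finitely generated, $N\trianglelefteq H$, and $H/N$ is infinite cyclic with generator $tN$, then $1,t,t^2,\dots$ are linearly independent over $D(N)$.

Left and right independence are equivalent here, because $t$ normalizes $D(N)$.

For $\delta$-poly-orderable $G$, such a $D$ exists and is unique. It has a *canonical involution*, the $k$-linear involution with $g^*=g^{-1}$ for $g\in G$. These facts are needed only to state the theorem, and the Appendix derives them from Hughes's theorems. An element $u$ is *symmetric* if $u^*=u$.

**Theorem** (Ferreira–Gonçalves–Sánchez [FGS, Theorem 3.5]). *Let $G$ be $\delta$-poly-orderable and let $D$ be the Hughes-free division ring of fractions of $k[G]$. The following are equivalent.*

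1. *$D$ contains a free group $k$-algebra of rank 2 freely generated by symmetric elements.*
2. *$D$ is not a locally PI $k$-algebra.*
3. *$G$ is not locally abelian-by-finite.*

### Previous work

Makar-Limanov [ML] found free subalgebras in the division rings of nonabelian torsion-free nilpotent groups. Lorenz [Lo] and Bell–Rogalski [BR] developed his method. Cauchon [Ca] found free group algebras in fraction fields of skew polynomial rings, and Sánchez [S1] found them for nonabelian ordered groups.

The only proof of the full theorem known to me is that of [FGS]. It treats free submonoids and Heisenberg sections by different constructions. Its group theory uses the trichotomy for ordered groups in [S1] and structure theorems of Longobardi–Maj–Rhemtulla [LMR] and Rosenblatt [Ro]. Its ring theory uses the Bell–Rogalski criterion, a theorem of Cohn on free algebras, Malcev–Neumann series over crossed products, and a valuation criterion from Lichtman [Li].

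The last step is delicate. Sánchez [S2] later gave a counterexample to [Li, Proposition 4], proved a corrected criterion requiring freeness in the associated graded ring, and discussed earlier applications.

Later related results include [BG] for solvable groups, [FFG] for free symmetric algebras in the Heisenberg case, and [S3] for residually torsion-free nilpotent groups with involution in characteristic zero. None of these covers the full theorem.

### What is new

The contribution is the proof and the uniform choice of generators. Given $a,t\in G$ and a finite set $I=\{i_1<\dots<i_m\}$ of nonnegative integers, put
$$a_i=t^iat^{-i},\qquad a_I=a_{i_1}\cdots a_{i_m},\qquad \Sigma I=i_1+\dots+i_m .$$

**Definition.** The pair $(a,t)$ is *good* if

* some homomorphism $\chi\colon\langle a,t\rangle\to\mathbb Z$ has $\chi(a)=0$ and $\chi(t)=1$, and
* $a_I=a_J$ implies $|I|=|J|$ and $\Sigma I=\Sigma J$.

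Throughout, let
$$f(z)=1+\frac1{z+z^{-1}}=\frac{1+z+z^2}{1+z^2}.$$
This is the function used for the free monoid case in [FGS]. We prove two statements.

**Proposition A.** *If $D$ is a Hughes-free division ring of fractions of $k[G]$ and $(a,t)$ is a good pair, then $f(t)$ and $f(at)$ freely generate a free group $k$-algebra in $D$.*

**Proposition B.** *A $\delta$-poly-orderable group with no good pair is locally abelian-by-finite.*

Two points make the proof short. First, we apply the Makar-Limanov argument to all partial fractions at once. This handles negative powers of the generators along with positive ones, so we never have to pass from a free algebra to a free group algebra. Second, good pairs cover free monoids and Heisenberg sections together, and their absence gives explicit relations that replace the structure theorems.

Neither proposition uses any of the results listed under previous work. Beyond basic algebra, we need only two classical facts.

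* **Hölder's theorem:** an ordered group with no nontrivial proper convex subgroup is abelian.
* **Kronecker's theorem:** if all eigenvalues of $T\in GL_d(\mathbb Z)$ have modulus at most 1, then they are roots of unity.

## 2. Two $q$-commuting variables

Let $\bar k$ be an algebraic closure of $k$, let $q$ be an indeterminate, and let $F$ be an algebraic closure of $\bar k(q)$. Put $K=F(\xi)\subset F((\xi))$, and let $\sigma$ be the automorphism $r(\xi)\mapsto r(q\xi)$. We work in the skew power series ring
$$R=F((\xi))[[\eta;\sigma]],\qquad \eta\, r=\sigma(r)\,\eta .$$
Let $P=K[\eta;\sigma]\subset R$. For $c\in\bar k^\times$ put
$$S_c=(\eta-c)^{-1}=-\sum_{j\ge0}c^{-j-1}\eta^j .$$
Then $S_c\notin P$ and $\eta S_c=cS_c+1$. Finally, let
$$\mathcal B=\{(\xi-c)^{-m}: c\in\bar k^\times,\ m\ge1\}.$$

A *string of length $n\ge1$* is a formal product
$$w=S_{c_1}b_1S_{c_2}b_2\cdots b_{n-1}S_{c_n}\qquad(c_i\in\bar k^\times)$$
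in which, for each $i<n$, either $b_i\in\mathcal B$, or $b_i=1$ and $c_i=c_{i+1}$. Write $c_w=c_1$. If $n\ge2$, write $b_w=b_1$ and $w'=S_{c_2}b_2\cdots S_{c_n}$.

The next proof adapts the minimal-relation and pole arguments of [ML, Lo, BR].

**Lemma 1.** *The strings, evaluated in $R$, are left linearly independent over $K$ modulo $P$.*

*Proof.* Write $\equiv$ for equality in the left $P$-module $R/P$. For each string $w$,
$$\eta w\equiv c_ww+b_ww',$$
where the last term is omitted if $w$ has length 1.

Suppose there is a nontrivial relation $\sum r_ww\equiv0$ with $r_w\in K$. Choose one in which the greatest length $n$ that occurs is as small as possible. Subject to this, let it involve as few strings of length $n$ as possible. Scale it so that $r_{w_0}=1$ for some $w_0$ of length $n$, and put $c=c_{w_0}$.

Multiply the relation on the left by $\eta-c$. The coefficient of $w$ becomes
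$$c_w\,\sigma(r_w)-c\,r_w+\sum_{s:\ s'=w}\sigma(r_s)\,b_s. \tag{1}$$
The new relation involves no string longer than $n$ and no new string of length $n$, and it does not involve $w_0$. By minimality, (1) is zero for every $w$.

Let $w$ have length $n$, with $r_w\ne0$. Then (1) gives $c_wr_w(q\xi)=c\,r_w(\xi)$. If $\xi^j$ occurs in the Laurent expansion of $r_w$, then $c_wq^j=c$. Since $q$ is transcendental over $\bar k$, this forces $j=0$. Thus
$$r_w\in F\quad\text{and}\quad c_w=c. \tag{2}$$
If $n=1$, the original relation therefore reads $S_c\equiv0$, which is false. So $n\ge2$.

Now take $w=w_0'$, and write $r=r_w$ and $d=c_w$. By (1) and (2),
$$c\,r(\xi)-d\,r(q\xi)=h,\qquad\text{where } h=\sum_{s:\ s'=w}r_sb_s. \tag{3}$$
By (2), each $s$ contributing to $h$ has the form $S_cb_sw$ and has $r_s\in F$. So $h$ is an $F$-linear combination of distinct elements of $\mathcal B\cup\{1\}$, in which $b_{w_0}$ has coefficient 1. In particular, all poles of $h$ lie in $\bar k^\times$.

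Suppose $r$ has a pole $p\in F^\times$. Let $i$ and $j$ be the least and greatest integers $l$ for which $q^lp$ is a pole of $r$. Then $q^jp$ is a pole of $r(\xi)$ but not of $r(q\xi)$, while $q^{i-1}p$ is a pole of $r(q\xi)$ but not of $r(\xi)$. Both are poles of $h$. Hence their ratio $q^{j-i+1}$ lies in $\bar k$, which is impossible.

Therefore $r$ is a Laurent polynomial, and by (3) so is $h$. By uniqueness of partial fractions, no element of $\mathcal B$ occurs in $h$. So $b_{w_0}=1$ and $h=1$. The definition of a string now gives $d=c$. But then the left side of (3) has constant term 0, a contradiction. ∎

Let $\Phi$ be the free group on $U,V$. Since $f(0)=1$, both $f(\xi)$ and $f(\eta)$ are units of $R$.

**Lemma 2.** *The homomorphism $\theta\colon k[\Phi]\to R$ with $U\mapsto f(\xi)$ and $V\mapsto f(\eta)$ is injective.*

*Proof.* Let $\mathcal A\subset\bar k(z)$ be the space of rational functions that are finite at $0$ and vanish at $\infty$. It has the $\bar k$-basis $\{(z-c)^{-m}:c\in\bar k^\times,\ m\ge1\}$. Consider the $\bar k$-linear map
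$$\bigoplus_{n\ge0}\mathcal A^{\otimes(2n+1)}\to R,\qquad g_0\otimes\dots\otimes g_{2n}\mapsto g_0(\eta)\,g_1(\xi)\,g_2(\eta)\cdots g_{2n}(\eta).$$
Writing $S_c^m=S_c1S_c\cdots1S_c$, we see that it sends distinct basis tensors to distinct strings. It is therefore injective by Lemma 1.

The function $f$ is nonconstant and $f(0)=f(\infty)=1$. So the functions $f(z)^m-1$, for $m\in\mathbb Z\setminus\{0\}$, are linearly independent elements of $\mathcal A$. Hence $\theta$ maps the products
$$(V^{m_0}-1)(U^{m_1}-1)(V^{m_2}-1)\cdots(V^{m_{2n}}-1)\qquad(n\ge0,\ m_i\ne0)$$
to linearly independent elements. Thus $\theta$ is injective on their span $M$.

The algebra $k[\Phi]$ is spanned by 1 and the alternating products of factors $U^m-1$ and $V^m-1$. Also
$$(V-1)(V^m-1)=(V^{m+1}-1)-(V^m-1)-(V-1).$$
Hence $(V-1)\,k[\Phi]\,(V-1)\subseteq M$. If $\theta(\alpha)=0$, it follows that $(V-1)\alpha(V-1)=0$. Since $V$ has infinite order, $V-1$ is not a zero divisor, and so $\alpha=0$. ∎

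## 3. Proof of Proposition A

As in [S1, FGS], we lift freeness through a ring of series. Ordinary power series suffice here.

Let $\chi$ be as in the definition of a good pair. Put $N=\ker\chi$ and $E=D(N)$, and let $\tau(e)=tet^{-1}$ for $e\in E$. By (HF), the subring of $D$ generated by $E$ and $t$ is the skew polynomial ring $E[t;\tau]$. This is an Ore domain. So the division subring it generates is its Ore ring of fractions, which embeds in $E((t;\tau))$. We may therefore compute in $E((t;\tau))$.

Define two homomorphisms on the algebra $k\langle\langle X,Y\rangle\rangle$ of noncommutative power series by substitution:
$$\varphi\colon X\mapsto t,\ \ Y\mapsto at\quad\text{into }E[[t;\tau]],\qquad\qquad \psi\colon X\mapsto\xi,\ \ Y\mapsto\eta\quad\text{into }R.$$
Let $W$ be a word of length $n$ with the letter $Y$ in positions $I\subseteq\{0,\dots,n-1\}$, and let $m=|I|$. Then
$$\varphi(W)=a_It^n,\qquad \psi(W)=q^{\,m(n-1)-\binom m2-\Sigma I}\;\xi^{n-m}\eta^m. \tag{4}$$
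The exponent of $q$ counts the pairs in which a $Y$ precedes an $X$. These formulas also show that both substitutions are defined on infinite series.

We claim that $\ker\varphi\subseteq\ker\psi$. Suppose that $\varphi$ kills $\sum\lambda_WW$, and fix $n$. The coefficient of $t^n$ gives
$$\sum_{|W|=n}\lambda_W\,a_{I(W)}=0\quad\text{in }k[N].$$
Partition the words of length $n$ according to the value of $a_{I(W)}$. The $\lambda_W$ sum to zero on each class. Since $(a,t)$ is good, (4) shows that $\psi$ is constant on each class. So $\psi$ kills every homogeneous component of the series, which proves the claim.

The series $f(X)$ and $f(Y)$ have constant term 1. Hence there is a homomorphism $\mu\colon k[\Phi]\to k\langle\langle X,Y\rangle\rangle$ with $U\mapsto f(X)$ and $V\mapsto f(Y)$. By Lemma 2, $\psi\mu=\theta$ is injective. By the claim, so is $\varphi\mu$, and this map sends $U,V$ to $f(t),f(at)$. ∎

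## 4. Proof of Proposition B

Assume that $G$ has no good pair. Then the following holds.

> **(★)** Let $H\le G$, let $\chi\colon H\to\mathbb Z$ be a homomorphism, and let $a,t\in H$ satisfy $\chi(a)=0\ne\chi(t)$. Then $a_I=a_J$ for some $I,J$ with $(|I|,\Sigma I)\ne(|J|,\Sigma J)$.

Indeed, otherwise $\chi/\chi(t)$, restricted to $\langle a,t\rangle$, would show that $(a,t)$ is good.

The next lemma uses two familiar arguments from the study of growth; compare [Mi, Ro, LMR].

**Lemma 3.** *Let $H\le G$ be finitely generated, and let $N\trianglelefteq H$ with $H/N\cong\mathbb Z^r$.*

*(a) The group $N$ is finitely generated.*

*(b) If $L\le N$ is normal in $H$ and $N/L$ is abelian-by-finite, then $H/L$ is abelian-by-finite.*

*Proof.* Join $N$ to $H$ by a chain with infinite cyclic factors. Going down the chain for (a) and up it for (b), we reduce to $r=1$. So let $N$ be the kernel of $\chi\colon H\to\mathbb Z$, with $\chi(t)=1$.

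(a) The group $H$ is generated by $t$ and finitely many elements $a\in N$. Their conjugates $a_l=t^lat^{-l}$, for $l\in\mathbb Z$, generate $N$. Fix one such $a$ and take $I,J$ from (★). Let $i$ and $j$ be the least and greatest elements of the symmetric difference of $I$ and $J$.

Cancel from $a_I=a_J$ the factors with index below $i$ or above $j$. In the remaining relation, each of the indices $i$ and $j$ occurs exactly once. Hence
$$a_j\in\langle a_i,\dots,a_{j-1}\rangle,\qquad a_i\in\langle a_{i+1},\dots,a_j\rangle .$$
Conjugating by powers of $t$ and using induction in both directions, we find that every $a_l$ lies in $\langle a_i,\dots,a_j\rangle$. So $N$ is finitely generated.

(b) By (a), $N/L$ is finitely generated. It has a free abelian subgroup of finite index. Intersecting the finitely many subgroups of that index gives a characteristic subgroup $A\cong\mathbb Z^d$ of finite index. Write $A$ additively, and let $T\in GL_d(\mathbb Z)$ be conjugation by $t$.

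Given $\alpha\in A$ and $m\ge1$, apply (★) to a lift of $\alpha$ and to $t^m$. This gives
$$p(T^m)\alpha=0,\qquad p(z)=\sum_{i\in I}z^i-\sum_{j\in J}z^j, \tag{5}$$
where $p$ depends on $\alpha$ and $m$. The coefficients of $p$ lie in $\{0,\pm1\}$. Moreover $(z-1)^2\nmid p$, because $(p(1),p'(1))\ne(0,0)$.

Let $\lambda$ be an eigenvalue of $T$. Choose a homomorphism $\ell\colon A\to\mathbb C$ and an element $\alpha\in A$ with $\ell T=\lambda\ell$ and $\ell(\alpha)\ne0$. Applying $\ell$ to (5) gives $p(\lambda^m)=0$. Every root of a nonzero polynomial with coefficients in $\{0,\pm1\}$ has modulus less than 2. So $|\lambda|^m<2$ for all $m$, and $|\lambda|\le1$.

By Kronecker's theorem, we can now fix $m\ge1$ with $(T^m-1)^d=0$. For any $\alpha\in A$, take $p$ as in (5). The greatest common divisor of $p$ and $(z-1)^d$ in $\mathbb Q[z]$ divides $z-1$, so $(T^m-1)\alpha=0$. Thus $A$ and $t^mL$ generate an abelian subgroup of finite index in $H/L$. ∎

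We recall some elementary facts about ordered groups [Fu]. The convex subgroups form a chain closed under unions and intersections, and the quotient by a normal convex subgroup is ordered. Also, *an abelian-by-finite ordered group is abelian*. Indeed, roots are unique in an ordered group, so an element commuting with $g^n$ ($n\ge1$) commutes with $g$. Apply this twice to $g^nh^n=h^ng^n$.

*Proof of Proposition B.* We show by induction on $\gamma$ that $G_\gamma$ is locally abelian-by-finite. The zero and limit cases are immediate.

Let $H\le G_{\gamma+1}$ be finitely generated. Put $B=H\cap G_\gamma$ and order $H/B$. Call a subgroup between $B$ and $H$ convex if its image in $H/B$ is convex. Let $N$ be the smallest convex subgroup containing $[H,H]$. The group $H/N$ is finitely generated, abelian and ordered, so it is isomorphic to some $\mathbb Z^r$. By Lemma 3(a), $N$ is finitely generated.

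Suppose $N\ne B$, and let $L$ be the union of the convex subgroups properly contained in $N$. Then $L$ is convex, and $L\neq N$ because $N$ is finitely generated. Also $L\trianglelefteq H$, because conjugation preserves $N$ and the order. By Hölder's theorem $N/L$ is abelian. By Lemma 3(b), the ordered group $H/L$ is abelian-by-finite, hence abelian. So $[H,H]\le L$, contradicting the choice of $N$.

Thus $N=B$ is a finitely generated subgroup of $G_\gamma$, and it is abelian-by-finite by induction. Lemma 3(b) with $L=1$ shows that $H$ is abelian-by-finite. ∎

## 5. Proof of the Theorem

**(3) ⇒ (1).** By Proposition B, there is a good pair $(a,t)$. By Proposition A, $f(t)$ and $f(at)$ freely generate a free group $k$-algebra. They are symmetric because $f(g)^*=f(g^{-1})=f(g)$ for $g=t$ and $g=at$.

**(1) ⇒ (2).** The free algebra of rank 2 is finitely generated and satisfies no polynomial identity.

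**(2) ⇒ (3).** Suppose that $G$ is locally abelian-by-finite. The directed union of the $D(H)$, over finitely generated $H\le G$, is a division ring containing $k[G]$, so it equals $D$. It suffices to show that each such $D(H)$ is PI.

Let $A\trianglelefteq H$ be abelian of finite index, with coset representatives $h_1,\dots,h_n$. The field $D(A)$ is normalized by $H$. So $\sum_iD(A)h_i$ is a subring of $D$ of finite left dimension over $D(A)$. It is therefore a division ring, and equals $D(H)$. Right multiplication embeds it in a matrix ring over $D(A)$, so it is PI. ∎

**Remark.** In the Heisenberg group on $x,y$, the pair $(a,t)=(yx^{-1},x)$ is good. Indeed $a_I=a^{|I|}c^{\Sigma I}$, where $c=tat^{-1}a^{-1}$ and $\langle a,c\rangle\cong\mathbb Z^2$. So $u=f(x)$ and $v=f(y)$ freely generate a free group algebra. Hence so do the noncommuting elements $uv$ and $vu$, which are fixed by the involution exchanging $x$ and $y$. This answers [FGS, Problem 4.1] over every field. See [FFG] for the free algebra version and [S3] for characteristic zero.

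## Appendix. The ring $D$ and its involution

This material follows [FGS, §2]. A group is *locally indicable* if each nontrivial finitely generated subgroup maps onto $\mathbb Z$. Ordered groups have this property, and it passes to extensions and directed unions. So $\delta$-poly-orderable groups have it. Condition (HF) makes sense for any crossed product of such a group over a division ring. Hughes proved the following.

* **Uniqueness** [H1]. Two Hughes-free division rings of fractions of a crossed product of a locally indicable group are isomorphic by a unique isomorphism fixing the crossed product.
* **Extensions** [H2]. The class of locally indicable groups all of whose crossed products have a Hughes-free division ring of fractions is closed under extensions.

This class contains all ordered groups, by the Malcev–Neumann construction. It is also closed under unions of chains. Indeed, by uniqueness the corresponding division rings form a direct system, and (HF) concerns only finitely generated subgroups. Transfinite induction now gives the existence of $D$.

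For the involution, consider the $k$-algebra embedding $\iota\colon k[G]\to D^{\mathrm{op}}$ given by $g\mapsto g^{-1}$. For each $N\le G$, the image $\iota(k[N])$ generates $D(N)^{\mathrm{op}}$. In the situation of (HF), the coset $t^{-1}N$ also generates $H/N$. So the powers of $\iota(t)$ are independent over $D(N)$ on either side, and $\iota$ is Hughes-free.

By uniqueness, $\iota$ extends to an isomorphism $D\to D^{\mathrm{op}}$, that is, to an anti-automorphism $*$ of $D$. Its square fixes $k[G]$ and is therefore the identity.

## References

[BG] J. P. Bell, J. Z. Gonçalves, *Free algebras and free groups in Ore extensions and free group algebras in division rings*, J. Algebra 455 (2016), 235–250.

[BR] J. P. Bell, D. Rogalski, *Free subalgebras of quotient rings of Ore extensions*, Algebra Number Theory 6 (2012); arXiv:1101.5829.

[Ca] G. Cauchon, *Corps minimaux contenant l'algèbre du groupe libre à deux générateurs*, J. Algebra 163 (1994).

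[FFG] V. O. Ferreira, É. Z. Fornaroli, J. Z. Gonçalves, *Free algebras in division rings with an involution*, arXiv:1605.04863.

[FGS] V. O. Ferreira, J. Z. Gonçalves, J. Sánchez, *Free symmetric group algebras in division rings generated by poly-orderable groups*, arXiv:1206.7013. Numbering refers to the version of June 2012.

[Fu] L. Fuchs, *Partially Ordered Algebraic Systems*, Pergamon, 1963.

[H1] I. Hughes, *Division rings of fractions for group rings*, Comm. Pure Appl. Math. 23 (1970), 181–188.

[H2] I. Hughes, *Division rings of fractions for group rings II*, Comm. Pure Appl. Math. 25 (1972), 127–131.

[Li] A. I. Lichtman, *On matrix rings and linear groups over fields of fractions of group rings and enveloping algebras II*, J. Algebra 90 (1984), 516–527.

[LMR] P. Longobardi, M. Maj, A. H. Rhemtulla, *Groups with no free subsemigroups*, Trans. Amer. Math. Soc. 347 (1995), 1419–1427.

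[Lo] M. Lorenz, *On free subalgebras of certain division algebras*, Proc. Amer. Math. Soc. 98 (1986), 401–405.

[Mi] J. Milnor, *Growth of finitely generated solvable groups*, J. Differential Geom. 2 (1968), 447–449.

[ML] L. Makar-Limanov, *On group rings of nilpotent groups*, Israel J. Math. 48 (1984), 244–248.

[Ro] J. M. Rosenblatt, *Invariant measures and growth conditions*, Trans. Amer. Math. Soc. 193 (1974), 33–53.

[S1] J. Sánchez, *Free group algebras in Malcev–Neumann skew fields of fractions*, arXiv:1107.2429.

[S2] J. Sánchez, *Free group algebras in division rings with valuation I*, arXiv:1806.10711.

[S3] J. Sánchez, *Free group algebras in division rings with valuation II*, arXiv:1810.12449.
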